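\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.7cm,top=3cm,right=3.7cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Clique colourings of unit disk graphs]{Clique colourings of unit disk graphs: a~short proof, and one colour fewer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{geometric graphs, unit disk graphs, clique chromatic number}
\subjclass{05C15, 05C62}

\begin{document}

\begin{abstract}
The \emph{clique chromatic number} of a graph is the least number of vertex colours needed so that every maximal clique with at least two vertices sees two colours. McDiarmid, Mitsche and Pra\l{}at proved that it is at most 9 for every geometric graph in the plane, by a reduction to a theorem of Duffus, Kierstead and Trotter on partially ordered sets.

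We first give a proof of this bound which takes half a page and quotes no other result: the colouring is read off from one sweep along each horizontal strip. Then, by a separate and somewhat longer argument, we lower the bound to 8.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

We begin with the definitions and some background, and then state the two bounds that we prove.

A \emph{clique} in a graph $G$ is a set of pairwise adjacent vertices, and it is \emph{maximal} if no further vertex can be added to it. A colouring of the vertices is a \emph{clique colouring} if no maximal clique of size at least 2 is monochromatic. The \emph{clique chromatic number} $\chi_c(G)$ is the fewest colours with which this can be done. Say that a vertex $v$ \emph{extends} a clique $K$ if $v \notin K$ and $v$ is adjacent to all of $K$. Thus our task will always be to extend each monochromatic clique of size at least 2.

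Three colours suffice for planar graphs~\cite{MS} and for co-comparability graphs~\cite{DKT}, whereas no fixed number suffices for perfect graphs~\cite{CPTT}. See~\cite{BGGPS} for other classes, and~\cite{JMRS} for tight bounds in terms of the maximum degree and the number of vertices.
\smallskip

A \emph{geometric graph in the plane} has as its vertices finitely many points of $\R^2$, two of them being adjacent when their Euclidean distance is at most a given $r>0$. We scale so that $r=1$, which explains the other name, \emph{unit disk graph}. We write $p=(p_x,p_y)$ for a point. Our main aim is a simple proof of the following result, which is Theorem~1.1 of McDiarmid, Mitsche and Pra\l{}at~\cite{MMP}.

\begin{theorem}\label{thm.nine}
Every geometric graph $G$ in the plane satisfies $\chi_c(G) \le 9$.
\end{theorem}

The proof in~\cite{MMP}, which is the only earlier one we know, cuts the plane into strips and shows that each strip induces a co-comparability graph. The actual colouring is then supplied by the theorem of Duffus, Kierstead and Trotter~\cite{DKT}: every finite partially ordered set has a 3-colouring in which no maximal antichain of size at least 2 is monochromatic. (Direct arguments with hexagonal cells give only the weaker bounds 14 and 10, see~\cite[Section~2]{MMP}.)

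We keep the strips, but need neither the partial order nor the theorem from~\cite{DKT}. We cut each strip into boxes, each with a `leader' adjacent to the rest of its box. The key observation is that, if the cuts are placed suitably, a leader also extends every clique which jumps over its box. So two alternating colours for the boxes, and one for the leaders, are enough.
\smallskip

It was asked in~\cite{MMP} whether the bound 9 can be improved. Since the leaders in a strip form an independent set, we may hope to do without a special colour for them, and this leads to a positive answer.

\begin{theorem}\label{thm.eight}
Every geometric graph $G$ in the plane satisfies $\chi_c(G) \le 8$.
\end{theorem}

Section~\ref{sec.nine} is the whole proof of Theorem~\ref{thm.nine}. Theorem~\ref{thm.eight} is proved independently in Section~\ref{sec.eight}.

Several ingredients have earlier sources. The strips with cyclically repeated palettes are from~\cite{MMP}, as is the order $\prec$ in Section~\ref{sec.eight}. Reserving a colour for vertices which dominate the others is a standard device, see~\cite{BGGPS}. As we recall it, the proof in~\cite{DKT} also gives one colour to a maximal chain, and 2-colours the other elements using the intervals of the chain to which they are incomparable; we follow that plan in Lemma~\ref{lem.strip}. Finally, Fekete and Keldenich~\cite{FK} use a greedy sweep along a strip, with alternating colours, for conflict-free colourings of unit disk graphs.

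\section{Nine colours}\label{sec.nine}

\begin{proof}[Proof of Theorem~\ref{thm.nine}]
Take three disjoint palettes of three colours each, and use them cyclically on the strips $\R \times [\frac j2,\frac{j+1}2)$, $j \in \Z$. Different strips with the same palette have no edges between them, so it suffices to clique colour the points of one strip with black, red and blue. Since $(\frac23)^2+(\frac12)^2<1$,
\begin{equation}\label{eq.near}
\text{two points of the strip at horizontal distance at most $\tfrac23$ are adjacent.}
\end{equation}

List the points of the strip from left to right. Let $v_1$ be the first, and for as long as possible let $v_{i+1}$ be the first point after $v_i$ which is not adjacent to $v_i$. Call these points \emph{leaders}, and let $x_i$ be the $x$-coordinate of $v_i$. By~\eqref{eq.near} we have $x_{i+1}>x_i+\frac23$, so non-consecutive leaders are also non-adjacent. Let \emph{box} $i$ be the part of the strip where
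\[ x_i-\tfrac13 \le x < x_{i+1}-\tfrac13, \]
the last box being unbounded on the right. Then box $i$ reaches at least $\frac13$ to each side of $v_i$. Also, $v_i$ is adjacent to every other point in box $i$: to those before it by~\eqref{eq.near}, and to those after it by the choice of $v_{i+1}$.

Colour the leaders black, the other points in odd boxes red, and the other points in even boxes blue. Let $K$ be a monochromatic clique of size at least 2, which must be red or blue. If $K$ lies in one box, then the leader of that box extends $K$. If not, then $K$ meets two boxes of the same parity, and some box $i$ lies between them. So $K$ has a point with $x<x_i-\frac13$ and a point with $x>x_i+\frac13$. Every point of $K$ is within distance 1 of both of these, and hence satisfies $|x-x_i|<\frac23$. By~\eqref{eq.near}, $v_i$ extends $K$.
\end{proof}

\section{Eight colours}\label{sec.eight}

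In this section we prove Theorem~\ref{thm.eight}. We shall use four palettes of two colours, and let each leader borrow a colour from the strips two steps away. For this the strips must have height $\sqrt3/2$. That is too tall for~\eqref{eq.near}, so we first give a different rule for colouring a strip.

\begin{lemma}\label{lem.strip}
Let $W$ be a finite set of points in a horizontal strip of height $\sqrt3/2$. Then the unit disk graph on $W$ has an independent set $I$, and a red--blue colouring of $W \setminus I$, such that each monochromatic clique in $W \setminus I$ is extended by a vertex of $I$.
\end{lemma}

\begin{proof}
Take the strip to be $\R \times [-k,k]$, where $k=\sqrt3/4$. Write $p \prec q$ if $p$ and $q$ are non-adjacent and $p_x<q_x$. Non-adjacent points are at horizontal distance more than $\frac12$. Hence any two of them are comparable, and $\prec$ is transitive. We need one geometric fact.
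\medskip

\noindent
\textbf{Claim:} If $a \prec b \prec c \prec d$ are all adjacent to $p$, then $|b_y|>|p_y|$ and $|c_y|>|p_y|$.

\begin{proof}[Proof of the claim]
By left--right symmetry we need only consider $b$. Suppose that $|b_y| \le |p_y|$. After reflecting in the $x$-axis if necessary, $p_y \le b_y \le -p_y$.

On $[-2k,2k]$ the function $g(t)=\sqrt{1-t^2}$ is even and concave, with values in $[\frac12,1]$. If $u \prec w$ then $w_x-u_x>g(w_y-u_y)$, and if $u$ is adjacent to $p$ then $|u_x-p_x| \le g(u_y-p_y)$. Estimating $d_x-a_x$ from below along the chain, and from above via $p$, we find that
\begin{align*}
F={}&\big[g(a_y-b_y)-g(a_y-p_y)\big]+g(c_y-b_y)\\
&+\big[g(d_y-c_y)-g(d_y-p_y)\big]
\end{align*}
is negative. We obtain a contradiction by showing that $F \ge 0$ for all $a_y,c_y,d_y \in [-k,k]$ and $b_y \in [p_y,-p_y]$.

As $F$ is concave in $c_y$, we may assume that $c_y=e \in \{-k,k\}$. By concavity of $g$, the function $t \mapsto g(t-\alpha)-g(t-\beta)$ is non-decreasing if $\alpha \ge \beta$ and non-increasing if $\alpha \le \beta$. So the first bracket is least when $a_y=-k$, and the second is least when $d_y=-e$. Thus
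\[ F \ge g(k+b_y)-g(k+p_y)+g(e-b_y)+\tfrac12-g(e+p_y). \]
The right side is concave in $b_y$, and its values at $b_y=p_y$ and $b_y=-p_y$ are
\[ \tfrac12+g(e-p_y)-g(e+p_y) \quad \text{and} \quad \tfrac12+g(k-p_y)-g(k+p_y). \]
Both are non-negative, since $\frac12 \le g \le 1$.
\end{proof}

We return to the lemma. Go through the points $p \in W$ in non-decreasing order of $|p_y|$, and put $p$ into $I$ if it has no neighbour there yet. Then $I$ is independent, and
\begin{equation}\label{eq.central}
\text{each $p \in W \setminus I$ has a neighbour $v \in I$ with $|v_y| \le |p_y|$.}
\end{equation}
List $I$ as $v_1 \prec \cdots \prec v_m$, and let $p \in W \setminus I$. By transitivity, the $v_i$ with $v_i \prec p$ form an initial segment of this list, and those with $p \prec v_i$ form a final segment. So the neighbours of $p$ in $I$ form an interval $v_{\ell(p)},\ldots,v_{r(p)}$. Set
\[ f(p)=\begin{cases}
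\ell(p) & \text{if $p$ has a neighbour $a \in W$ with $a \prec v_{\ell(p)}$,}\\
r(p) & \text{otherwise,}
\end{cases} \]
and colour $p$ red or blue according to the parity of $f(p)$.

Suppose that some monochromatic clique $K$ is extended by no vertex of $I$. Then the intervals of its points have no common member, so there are $p,q \in K$ with $r(p)<\ell(q)$. Put $i=r(p)$, so that $p \prec v_{i+1}$ and $v_i \prec q$. We cannot have $v_{i+1} \prec q$, since $p$ and $q$ are adjacent. Hence $\ell(q)=i+1$, and the neighbour $p$ of $q$ shows that $f(q)=i+1$.

As $p$ and $q$ have the same colour, $f(p) \neq i$. Therefore $\ell(p)<i$, and $p$ has a neighbour $a \prec v_{\ell(p)}$. For each $j$ with $\ell(p) \le j<i$, the claim applies to $a \prec v_j \prec v_{j+1} \prec q$. It follows that every neighbour $v$ of $p$ in $I$ has $|v_y|>|p_y|$, which contradicts~\eqref{eq.central}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.eight}]
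Let $h=\sqrt3/2$, and apply Lemma~\ref{lem.strip} to the points in each strip $S_j=\R \times [jh,(j+1)h)$, $j \in \Z$. Call the members of the resulting independent sets \emph{leaders}. Take four disjoint palettes, indexed modulo 4, each with its own red and blue. A non-leader in $S_j$ gets the red or blue of palette $j$, as the lemma dictates. A leader in $S_j$ will get a colour from palette $j+2$.

Strips whose indices differ by at least 3 have no edges between them, since $2h>1$. So leaders which use the same palette are non-adjacent, and adjacent non-leaders which use the same palette lie in one strip.

For a leader $v \in S_j$, let $Q(v)$ be the set of its neighbours which use palette $j+2$. These are non-leaders in $S_{j-2} \cup S_{j+2}$. As those two strips are at distance $3h>2$, the set $Q(v)$ lies in just one of them. Its points are thus within distance 1 of $v$, and either all at least $\sqrt3/2$ above $v$ or all at least $\sqrt3/2$ below $v$. Hence they lie in a sector of radius 1 and angle $\pi/3$ at $v$. Such a sector has diameter 1, so $Q(v)$ is a clique. If $Q(v)$ is non-empty, pick $q(v) \in Q(v)$, and give $v$ the colour of palette $j+2$ which $q(v)$ does not have. Otherwise give $v$ either colour of that palette.

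Let $K$ be a monochromatic clique of size at least 2. If $K$ contains a leader $v$, then $\emptyset \neq K \setminus \{v\} \subseteq Q(v)$, and $q(v)$ extends $K$. If $K$ contains no leader, then it lies in one strip, and a leader extends it by Lemma~\ref{lem.strip}.
\end{proof}

\section{Concluding Remarks}\label{sec.concl}

We close with three comments.

\begin{enumerate}
\item Given the $n$ points, the colouring in Section~\ref{sec.nine} is found by sorting and scanning. This takes $O(n \log n)$ operations, and the edges of the graph need never be listed.
\smallskip

\item Section~\ref{sec.nine} uses the full strength of~\eqref{eq.near}: a gap of $\frac23$ between leaders is just enough to leave a margin of $1-\frac23$ on each side. It does not reprove the theorem of~\cite{DKT} for general orders. Nor have we treated the results of~\cite{MMP} on higher dimensions and on random geometric graphs.
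\smallskip

\item The largest clique chromatic number of a geometric graph in the plane is now known to lie between 3, attained by the 5-cycle, and 8. As noted in~\cite{MMP}, no narrow strip is known to need three colours. Do two colours always suffice in a strip of height $\frac12$? If so, the upper bound would drop to 6.
\end{enumerate}

\begin{thebibliography}{9}

\bibitem{BGGPS} G.~Bacs\'o, S.~Gravier, A.~Gy\'arf\'as, M.~Preissmann and A.~Seb\H{o}, Coloring the maximal cliques of graphs, \emph{SIAM J. Discrete Math.} \textbf{17} (2004), 361--376.

\bibitem{CPTT} P.~Charbit, I.~Penev, S.~Thomass\'e and N.~Trotignon, Perfect graphs of arbitrarily large clique-chromatic number, \emph{J. Combin. Theory Ser. B} \textbf{116} (2016), 456--464.

\bibitem{DKT} D.~Duffus, H.~A.~Kierstead and W.~T.~Trotter, Fibres and ordered set coloring, \emph{J. Combin. Theory Ser. A} \textbf{58} (1991), 158--164.

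\bibitem{FK} S.~P.~Fekete and P.~Keldenich, Conflict-free coloring of intersection graphs, \emph{Proc. ISAAC 2017}, LIPIcs \textbf{92}, Article 31; arXiv:1709.03876.

\bibitem{JMRS} G.~Joret, P.~Micek, B.~Reed and M.~Smid, Tight bounds on the clique chromatic number, \emph{Electron. J. Combin.} \textbf{28}(3) (2021), P3.51.

\bibitem{MMP} C.~McDiarmid, D.~Mitsche and P.~Pra\l{}at, Clique colourings of geometric graphs, \emph{Electron. J. Combin.} \textbf{25}(4) (2018), P4.56; arXiv:1701.02693.

\bibitem{MS} B.~Mohar and R.~\v{S}krekovski, The Gr\"otzsch theorem for the hypergraph of maximal cliques, \emph{Electron. J. Combin.} \textbf{6} (1999), R26.

\end{thebibliography}

\end{document}
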